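\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{conjecture}{\bf Conjecture}

\begin{document}
\title{A Short Proof of the Unique Crossing Theorem for Convolutions of Gamma Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2017) proved that, for shape parameter $\alpha\geq 1$, two weighted sums of iid gamma variables whose weights are ordered by majorization have distribution functions with a single crossing. We give a short proof, based on one maximization over the weights and one differential identity.
\end{abstract}

\section{Introduction}
For $\theta=(\theta_1,\ldots,\theta_n)$ write $F_\theta(x)=\Pr(\sum_{i=1}^n\theta_iX_i\leq x)$, where the $X_i$ are independent gamma$(\alpha,1)$ variables. With both vectors arranged in increasing order, $\theta$ majorizes $\eta$, written $\eta\prec\theta$, if $\sum_{i\leq m}\theta_i\leq\sum_{i\leq m}\eta_i$ for all $m$, with equality for $m=n$. The following is due to Diaconis and Perlman (1990).
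\begin{conjecture}
\label{conj1}
Let $\eta\prec\theta$ be nonnegative vectors that are not rearrangements of each other. Then $F_\eta-F_\theta$ has exactly one sign change on $(0,\infty)$, and it is from $-$ to $+$.
\end{conjecture}
The two sums have the same mean, so a crossing exists and the question is its uniqueness. Diaconis and Perlman settled several cases, among them $n=2$ and the case of constant $\eta$. Bock et al.\ (1987) and Roosta-Khorasani and Sz\'ekely (2015) bounded the region where crossings can occur. Yu (2017) showed that the conjecture is true for $\alpha\geq1$ and false for every $\alpha<1$. His proof of the positive result, the only one we know of, uses two inductions on $n$, a stochastic comparison theorem of Yu (2011), a count of complex zeros, total positivity of order three, and a refinement of the likelihood ratio order introduced for the purpose.

In this note we prove the result for $\alpha\geq1$ without these tools. Three ideas are taken from Yu (2017): to enlarge the majorization order, to move the weights while the distribution function stays fixed at a crossing point, and to reduce the problem to the unimodality of a mixture of gamma convolutions. What is new is how the steps are carried out. A single maximization replaces the inductions and the passage from small perturbations to large ones. It leaves a mixture of only two densities, and a differential identity shows that this mixture is log-concave. Optimizing over the weights is itself a familiar method for such sums; see Sz\'ekely and Bakirov (2003).

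Beyond elementary facts we use only the theorem of Pr\'ekopa (1973): if $G(x,t)$ is log-concave on $\mathbb{R}\times\mathbb{R}^m$, then $\int G(x,t)\,{\rm d}t$ is log-concave in $x$.

\section{Two facts about gamma convolutions}
By a {\it gamma convolution} we mean the density of $s_0Y_0+\cdots+s_mY_m$, where the $Y_i\sim{\rm gamma}(\beta_i,1)$ are independent and all scales $s_i$ and shapes $\beta_i$ are positive. We call it {\it regular} if the sum can be written so that some summand of largest scale has shape at least one. The variable $V=\sum Y_i$ is gamma$(\nu,1)$, with $\nu=\sum\beta_i$, and is independent of $(Y_0,\ldots,Y_m)/V$. The density therefore equals $x^{\nu-1}E[R^{-\nu}e^{-x/R}]/\Gamma(\nu)$, where $R=\sum s_iY_i/V$ lies between $\min s_i$ and $\max s_i$. In particular it is positive and real analytic on $(0,\infty)$.

Let $T_u$ be the operation of adding an independent exponential variable of mean $u$:
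$$T_ug(x)=\frac1u\int_0^xe^{-(x-t)/u}g(t)\,{\rm d}t\quad(u>0),\qquad T_0g=g.$$
These operators commute and preserve regularity. We have $T_ug+u(T_ug)'=g$, and $T_ug(0+)=0$ if $u>0$. Consequently
\begin{equation}
\label{basic}
T_ug=h+vh',\qquad T_vg=h+uh',\qquad\mbox{where } h=T_uT_vg.
\end{equation}
Given a nonzero, nonnegative weight vector $\tau$, we write $f$ for the density of $F_\tau$ and put $f_i=T_{\tau_i}f$. If $\alpha\geq1$, then $f$ is regular.

The derivative formula below and the identity (\ref{basic}) are well known (Sz\'ekely and Bakirov 2003; Roosta-Khorasani and Sz\'ekely 2015). We include a proof that allows zero weights.

\begin{lemma}
\label{lem.deriv}
For each $x>0$, the function $\tau\mapsto F_\tau(x)$ is continuously differentiable on $\mathbb{R}^n$. At a nonzero, nonnegative $\tau$ we have $\partial F_\tau(x)/\partial\tau_i=-\alpha f_i(x)<0$.
\end{lemma}
\begin{proof}
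Let $V=\sum X_i$ have density $\gamma$, and put $U=X/V$ and $R=\tau\cdot U$. Then $F_\tau(x)=E\,\Phi(R/x)$, where $\Phi(r)=\Pr(rV\leq1)$ is continuously differentiable on $\mathbb{R}$. As $U$ is bounded, we may differentiate under the expectation. For nonzero $\tau\geq0$ this gives
$-\partial F_\tau(x)/\partial\tau_i=E[U_i\,xR^{-2}\gamma(x/R)]$. The Laplace transform of this continuous function of $x$ is
$E[X_ie^{-s\tau\cdot X}]=\alpha(1+s\tau_i)^{-1}Ee^{-s\tau\cdot X}$, which is that of $\alpha f_i$.
\end{proof}

For log-concave $g$, the monotonicity in the next lemma is a standard property of the likelihood ratio order (Shaked and Shanthikumar 2007, Section~1.C). We need a version that permits some shapes below one. The use of Pr\'ekopa's theorem after a power substitution also appears in Yu (2011).

\begin{lemma}
\label{lem.lr}
Let $g$ be a gamma convolution and let $u>v\geq0$. If $T_ug$ is regular, then $T_ug/T_vg$ is strictly increasing on $(0,\infty)$.
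\end{lemma}
\begin{proof}
The density $h=T_uT_vg$ is regular. Represent it as above with $m\geq1$, $s_0=\max s_i$ and $\beta_0\geq1$. Choose $p\geq1$ with $p\beta_i\geq1$ for all $i$. Substituting $Y_i=t_i^p$ for $i\geq1$ shows that $h(x)$ is a constant multiple of
$$e^{-x/s_0}\int\Big(x-\sum_{i=1}^ms_it_i^p\Big)^{\beta_0-1}\prod_{i=1}^mt_i^{p\beta_i-1}e^{-(1-s_i/s_0)t_i^p}\,{\rm d}t,$$
where the integral is over $t_i>0$, $\sum s_it_i^p<x$. These conditions define a convex set of pairs $(x,t)$, on which the integrand is log-concave. By Pr\'ekopa's theorem, $\rho=h'/h$ is nonincreasing. It is also analytic, and it is not constant because $h(0+)=0$. Hence it is strictly decreasing. By (\ref{basic}), $1+u\rho>0$ and
$$\frac{T_ug}{T_vg}=\frac{1+v\rho}{1+u\rho}=\frac vu+\frac{1-v/u}{1+u\rho},$$
which is strictly increasing.
\end{proof}

\section{Main result and proof}
\begin{theorem}[Yu 2017]
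\label{main.thm}
Let $\alpha\geq1$, and let $\eta$ and $\theta$ be as in Conjecture~\ref{conj1}. Then there is an $x_0>0$ such that $F_\eta<F_\theta$ on $(0,x_0)$ and $F_\eta>F_\theta$ on $(x_0,\infty)$.
\end{theorem}

The proof rests on the following lemma. In view of Lemma~\ref{lem.deriv}, it describes the first-order effect of two simultaneous transfers of weight. We prove it after showing how it is used.

\begin{lemma}
\label{lem.loc}
Let $\alpha\geq1$ and $\lambda>0$. Let $\tau$ be a nonnegative vector, and let $i<j<k<l$ be indices with $\tau_i<\tau_j\leq\tau_k<\tau_l$. If $\varphi=f_i-f_j+\lambda(f_k-f_l)$ vanishes at $x>0$, then $\varphi(y)<0$ for all $y>x$.
\end{lemma}

We shall move the weights from $\theta$ toward $\eta$ while holding the distribution function fixed at one point. Such moves need not preserve the total weight, so we relax majorization. The next definition is a variant of Yu's V-majorization (see Remark~1).

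\begin{definition}
A vector $\delta\in\mathbb{R}^n$ is {\it admissible} if
\begin{equation}
\label{adm}
\sum_{r\leq m}\delta_r\leq0\leq\sum_{r>m}\delta_r
\end{equation}
whenever $j\leq m<k$ and $\delta_j>0>\delta_k$.
\end{definition}

A failure of this condition is expressed by strict inequalities, so the admissible vectors form a closed set.

\begin{theorem}
\label{s.main}
Let $\alpha\geq1$. Let $\eta$ and $\theta$ be distinct, nonzero, nonnegative vectors such that $\eta_1\leq\cdots\leq\eta_n$ and $\theta-\eta$ is admissible. If $F_\theta(x)=F_\eta(x)$ for some $x>0$, then $F_\theta(y)<F_\eta(y)$ for all $y>x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Arrange both vectors in increasing order. Then $\delta=\theta-\eta$ satisfies (\ref{adm}) for every $m$, so it is admissible. The means are equal, so $F_\eta-F_\theta$ has integral zero over $(0,\infty)$ and must vanish at some $x_0>0$. By Theorem~\ref{s.main} it is positive to the right of any zero. Thus $x_0$ is its only zero, and the sign on $(0,x_0)$ is negative because the integral vanishes.
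\end{proof}

\begin{proof}[Proof of Theorem~\ref{s.main}]
Fix $y>x$ and let
$$K=\{\tau\in[0,\infty)^n:\ \tau-\eta\mbox{ is admissible},\ F_\tau(x)=F_\eta(x)\}.$$
This closed set contains $\eta$ and $\theta$. Since $0<F_\eta(x)<1$ and $F_\tau(x)\leq\Pr(X_1\max_r\tau_r\leq x)$, it is bounded and does not contain $0$. Let $\tau$ maximize $F_\tau(y)$ over $K$. It suffices to show that every such $\tau$ equals $\eta$.

Suppose that $\delta=\tau-\eta\neq0$. By Lemma~\ref{lem.deriv}, $F_\tau(x)$ is strictly decreasing in each weight, so $\delta$ has entries of both signs. Put
$$j=\min\{r:\delta_r>0\},\qquad k=\max\{r:\delta_r<0\}.$$
Let $C$ be the convex cone of vectors $v$ such that $v_r\delta_r<0$ whenever $v_r\neq0$, and such that (\ref{adm}) holds for $v$ when $j\leq m<k$. It contains $-e_j$ and $e_k$, where $e_r$ is the $r$th unit vector. If $v\in C$ is short enough, then $\delta+v$ has the same signs as $\delta$ and is admissible. Moreover $\tau+v$ lies coordinatewise between $\tau$ and $\eta$, so it is nonnegative.

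Write $\varphi_v=\sum_rv_rf_r$. We claim that
\begin{equation}
\label{opt}
\mbox{no } v\in C \mbox{ satisfies } \varphi_v(x)=0>\varphi_v(y).
\end{equation}
Indeed, given such a $v$, choose $\epsilon>0$ so small that $v^-=v-\epsilon e_j$ and $v^+=v+\epsilon e_k$ satisfy $\varphi_{v^\pm}(y)<0$. Both lie in $C$, and $\varphi_{v^-}(x)<0<\varphi_{v^+}(x)$. Let $\sigma$ run along the segment from $\tau+tv^-$ to $\tau+tv^+$, where $t>0$ is small. By Lemma~\ref{lem.deriv}, $F_\sigma(y)>F_\tau(y)$ throughout, while $F_\sigma(x)-F_\tau(x)$ has opposite signs at the two ends. So the segment contains a point of $K$ with a larger value at $y$, which proves (\ref{opt}).

If $\tau_r<\tau_s$, then $f_s/f_r$ is strictly increasing by Lemma~\ref{lem.lr}. The vector $v=e_r/f_r(x)-e_s/f_s(x)$ then satisfies $\varphi_v(x)=0>\varphi_v(y)$, and (\ref{opt}) gives
\begin{equation}
\label{pair}
\frac{e_r}{f_r(x)}-\frac{e_s}{f_s(x)}\notin C\qquad\mbox{whenever }\tau_r<\tau_s.
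\end{equation}

Since $e_k$ and $-e_j$ lie in $C$, (\ref{pair}) with $(r,s)=(k,j)$ rules out $\tau_k<\tau_j$. Hence $\eta_j<\tau_j\leq\tau_k<\eta_k$, and so $j<k$. Now (\ref{adm}) with $m=j$ provides an index $i<j$ with $\delta_i<0$, and (\ref{adm}) with $m=k-1$ provides an index $l>k$ with $\delta_l>0$. As $\eta$ is in increasing order, we have
$$\tau_i<\tau_j\leq\tau_k<\tau_l.$$
The cone $C$ contains $e_i-e_j$ and $-e_j$, so (\ref{pair}) with $(r,s)=(i,j)$ forces $f_i(x)<f_j(x)$. It also contains $e_k-e_l$ and $e_k$, so (\ref{pair}) with $(r,s)=(k,l)$ forces $f_k(x)>f_l(x)$. We can therefore choose $\lambda>0$ such that
$$v=e_i-e_j+\lambda(e_k-e_l)\in C$$
satisfies $\varphi_v(x)=0$. By Lemma~\ref{lem.loc}, $\varphi_v(y)<0$, contradicting (\ref{opt}).
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem.loc}]
Write $(a,b,c,d)=(\tau_i,\tau_j,\tau_k,\tau_l)$, so that $0\leq a<b\leq c<d$. By (\ref{basic}), $\varphi=(b-a)H'$, where
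$$H=T_aT_bf+\mu T_cT_df,\qquad\mu=\lambda\,\frac{d-c}{b-a}>0.$$
It suffices to show that $W=(H')^2-HH''$ is positive on $(0,\infty)$, for then $H'/H$ is strictly decreasing.

Since $\alpha\geq1$, we have $f=T_cT_dg$, where the gamma convolution $g$ is obtained from $f$ by lowering the shapes of $X_k$ and $X_l$ to $\alpha-1$. (If $\alpha=1$, these two summands are dropped, and $\tau_jX_j$ remains.) Thus
$$H=T_cT_dw,\qquad\mbox{where } w=T_aT_bg+\mu f.$$
Any summand of $g$ with shape below one has scale at most $d$, so $T_dg$ is regular. Lemma~\ref{lem.lr} now shows that
$$\frac wf=\mu+\frac{T_bT_ag}{T_dT_ag}\cdot\frac{T_aT_dg}{T_cT_dg}$$
is strictly decreasing, and that
$$\frac Hf=\frac{T_aT_bf}{T_bf}\cdot\frac{T_bf}{f}+\mu\,\frac{T_cT_df}{T_df}\cdot\frac{T_df}{f}$$
is increasing. Hence $H/w$ is strictly increasing.

From $H=T_cT_dw$ we get $w=H+(c+d)H'+cdH''$. Together with $W'=H'H''-HH'''$, this gives the identity
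$$cd\,W'+(c+d)W=H'w-Hw'=w^2\,(H/w)'.$$
The right side is nonnegative and vanishes on no interval, so $e^{(1/c+1/d)z}W(z)$ is strictly increasing in $z>0$. If $W(z_0)\leq0$ for some $z_0>0$, then $W<0$ on $(0,z_0)$. In that case $\log H$ is convex on $(0,z_0)$, and hence bounded below near $0$. This is impossible, since $H(0+)=0$.
\end{proof}

{\bf Remark 1.} Theorem~\ref{s.main} also yields Yu's extension of Theorem~\ref{main.thm} (Theorem~4 in the arXiv version of Yu 2017). There $\eta$ and $\theta$ are positive and in increasing order, $\theta_n>\eta_n$, $\prod\eta_r>\prod\theta_r$, and $\theta$ V-majorizes $\eta$. The last condition means that, for some $\tilde\theta\succ\eta$ in increasing order and some indices $k_1,k_2$,
$$\theta_r\leq\tilde\theta_r\leq\eta_r\ \ (r\leq k_1),\qquad\theta_r=\tilde\theta_r\ \ (k_1<r<k_2),\qquad\theta_r\geq\tilde\theta_r\geq\eta_r\ \ (r\geq k_2).$$
Put $\delta=\theta-\eta$, and suppose that $j\leq m<k$ and $\delta_j>0>\delta_k$. Then $k_1<m<k_2$, so $\theta_r\leq\tilde\theta_r$ for $r\leq m$ and $\theta_r\geq\tilde\theta_r$ for $r>m$. Thus (\ref{adm}) follows from $\eta\prec\tilde\theta$, and $\delta$ is admissible. Furthermore, $F_\theta(x)/F_\eta(x)\to\prod(\eta_r/\theta_r)^\alpha>1$ as $x\downarrow0$, and $-x^{-1}\log(1-F_\tau(x))\to1/\max_r\tau_r$ as $x\to\infty$. So $F_\eta-F_\theta$ is negative near $0$ and positive for large $x$, and by Theorem~\ref{s.main} it has exactly one zero.

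\medskip
{\bf Remark 2.} The directions $-e_j$, $e_i-e_j$, $e_k-e_l$ and $e_k$ are infinitesimal counterparts of the moves along which Yu constructs a path of weight vectors. Lemma~\ref{lem.loc} takes the place of his unimodality lemma for mixtures (Lemma~6 in the arXiv version), whose proof also splits off two exponential summands. At a maximizer, any direction that improves the objective to first order is already a contradiction. This is why we never need a crossing theorem for small but finite perturbations.

\end{document}
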